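\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\lm}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Bases of cusp forms]{Bases of cusp forms from one sequence of closed geodesics on complex hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a lattice in $SU(n,1)$, $n\ge2$. We attach one relative Poincar\'e series to each loxodromic element of $\G$; it is the series of Foth and Katok whenever the latter is defined. For a pair $a,b\in\G$ in general position we prove that every infinite set of the series attached to the elements $ba^N$ spans the cusp forms of any given weight $k>2n$. If the space has dimension $d$, then any $d$ consecutive series with large $N$ form a basis, and so do any $d$ series with $N$ outside a set of density zero. Such pairs exist in every Zariski dense subsemigroup of $\G$.
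\end{abstract}

\maketitle

\section*{Introduction}

Let $\G$ be a lattice in $G=SU(n,1)$, and let $S_k(\G)$ be the space of holomorphic cusp forms of weight $k$ on the complex hyperbolic space $B^n$. For $n=1$, S.~Katok proved that the relative Poincar\'e series of the closed geodesics span $S_k(\G)$ \cite{K1}, and she later found finite spanning sets \cite{K2}. The main theorem of Foth and Katok \cite[Theorem 1]{FK} treats arbitrary $n$: for the weights $k=2(n+1)\kappa$, the series attached to all loxodromic elements of $\G$ span $S_k(\G)$.

For $n\ge2$ this statement has to be read with the holonomy of the geodesics in mind. Let $\lm=e^{\ell+i\vp}$ be the eigenvalue of largest modulus of a loxodromic element $\g$. After one turn around the closed geodesic, a form of weight $k$ is multiplied by $e^{ik\vp}$. Its Fourier expansion along the geodesic therefore involves the real \emph{frequencies} $\xi$ with $e^{i\xi\ell}=e^{ik\vp}$, and each coefficient is represented by a relative Poincar\'e series $\Theta_{\g,\xi}$ (\S\ref{series}). The series of \cite{FK} is the one with $\xi=0$. It exists only if $\lm^k>0$, and in some lattices this never happens (\S\ref{examples}). We write $\Theta_\g$ for the series with the \emph{lowest frequency}, $0\le\xi<2\pi/\ell$. Up to a constant factor it is the series of \cite{FK} whenever that series exists.

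Spanning theorems which allow for the holonomy were obtained by Foth and Katok in the appendix to \cite{K3} and by Knevel \cite{Kn}. They use all closed geodesics, and on each of them all frequencies in a fixed interval around $0$. The number of series per geodesic thus grows linearly with its length. We show that for $n\ge2$ one series per geodesic is enough, that the geodesics may be taken from one coset of a cyclic subgroup, and that $\dim S_k(\G)$ of them suffice.

Let $a,b\in\G$, with $a$ loxodromic. We call the pair $(a,b)$ \emph{irreducible} if, for every $p\ge1$, the matrices $a^p$ and $ba^pb^{-1}$ have no common invariant subspace other than $0$ and $\C^{n+1}$. For $n=2$ this says only that $b$ does not preserve the complex geodesic containing the axis of $a$. Let $\lm$ be the eigenvalue of $a$ of largest modulus, let $\Pi_+$ be its spectral projection, and put $\tau=\tr(\Pi_+b)$. For an irreducible pair, $\tau\neq0$ and $ba^N$ is loxodromic for all large $N$. Only such $N$ are considered below.

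\begin{theorem}\label{main}
Let $n\ge2$, $k>2n$ and $d=\dim S_k(\G)$. Let $(a,b)$ be an irreducible pair such that $\lm/|\lm|$ is not a root of unity, and put $\Theta_N=\Theta_{ba^N}$. The following hold for some $\delta>0$.
\begin{enumerate}
\item Every infinite subfamily of $\{\Theta_N\}$ spans $S_k(\G)$.
\item For all large $N$, any $d$ of the series with indices in $[N,N+N^\delta]$ form a basis of $S_k(\G)$. In particular, $\Theta_N,\dots,\Theta_{N+d-1}$ is a basis.
\item If $\log|\tau|/\log|\lm|$ is irrational, there is a set $\mathcal E$ of positive integers with $\#(\mathcal E\cap[1,T])=O(T^{1-\delta})$ such that any $d$ of the series with indices outside $\mathcal E$ form a basis.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thin}
Let $n\ge2$. Every Zariski dense subsemigroup $\Lambda$ of $\G$ contains a pair satisfying all the hypotheses of Theorem \ref{main}. In particular, the series $\Theta_\g$ with $\g\in\Lambda$ loxodromic span $S_k(\G)$ for every $k>2n$.
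\end{theorem}

The case $\Lambda=\G$ is the theorem of \cite{FK} for $n\ge2$, with one series for each loxodromic element and with no divisibility condition on $k$. But $\Lambda$ may also be a Zariski dense Schottky group of infinite index. For $n=1$ and even $k$ the corresponding statement is false (\S\ref{examples}).

The strongest conclusion one can ask for is that \emph{any} $d$ terms far enough in the sequence form a basis. We obtain it in two situations.

\begin{theorem}\label{any}
Let $n\ge1$, $k>2n$ and $d=\dim S_k(\G)$, and let $(a,b)$ be an irreducible pair.
\begin{enumerate}
\item There are frequencies $\xi_N$ of $ba^N$, converging to the lowest frequency of $a$, and a number $N_0$ such that any $d$ of the series $\Theta_{ba^N,\xi_N}$ with $N\ge N_0$ form a basis of $S_k(\G)$.
\item If $\lm^k>0$ and $\tau^k$ is not a positive real number, the same holds for the series $\Theta_{ba^N}$. Such pairs exist whenever $n\ge2$ and $\G\cap SO(n,1)$ is a lattice in $SO(n,1)$, for example in all Picard modular groups.
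\end{enumerate}
\end{theorem}

We do not know whether the set $\mathcal E$ in Theorem \ref{main} can be taken finite; the obstacle is a problem on logarithms of algebraic numbers (\S\ref{exceptional}). Our proofs give no bound for how large $N$ must be.

The Livshitz theorem, on which \cite{FK} rests, needs all closed orbits, so we argue differently. The closed geodesics of $ba^N$ accumulate on a geodesic homoclinic to that of $a$. Up to exponentially small errors, the periods of a form $f$ over them control the values of one holomorphic function $J_f$ at the frequencies. Because of the holonomy these frequencies tend to $0$ only at a polynomial rate. Hence vanishing periods force $J_f\equiv0$, and Ratner's theorem then gives $f=0$.

The use of closed orbits that shadow a homoclinic orbit is well established in rigidity theory; see \cite{BDKL,CL}. Integrals of Maass forms over geodesics that spiral to closed geodesics were studied by Reznikov \cite{Re}. The non-vanishing of a single series with $\xi=0$ in large weight is treated in \cite{Bar,ILMM}.

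In \S\ref{series} we construct the series and prove the period formula. In \S\ref{homoclinic} we introduce $J_f$, and in \S\ref{vanishing} we prove that it determines $f$. A criterion for bases is given in \S\ref{criterion}. It is applied in \S\ref{frequencies} to prove Theorem \ref{main} and the basis statements of Theorem \ref{any}. In \S\ref{pairs} we construct the pairs and discuss the hypotheses.

\section{Relative Poincar\'e series}\label{series}

\subsection{Definitions}
Let $\la z,w\ra=z_1\bar w_1+\dots+z_n\bar w_n-z_{n+1}\bar w_{n+1}$. The ball $B^n$ is the projectivization of the cone $\mathcal N=\{v:\la v,v\ra<0\}$. The group $G$ acts transitively, with compact stabilizers, on $\mathcal N_1=\{v:\la v,v\ra=-1\}$. We normalize the metric by $\cosh\dist(v,w)=|\la v,w\ra|$ for $v,w\in\mathcal N_1$. A ball of radius $R$ then has volume $O(e^{2nR})$.

A cusp form of weight $k\in\Z$ is a holomorphic function $f$ on $\mathcal N$ which is bounded on $\mathcal N_1$ and satisfies
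\[
f(cv)=c^{-k}f(v),\qquad f(\g v)=f(v)\qquad(c\in\C^*,\ \g\in\G).
\]
Restriction to $z_{n+1}=1$ gives the definition used in \cite{FK}. The space $S_k(\G)$ is finite-dimensional (see \cite[\S1.1]{FK}). It carries the inner product
\[
(f_1,f_2)=\int_{\G\backslash B^n}f_1(v)\overline{f_2(v)}\,(-\la v,v\ra)^k\,dV,
\]
with norm $\|\cdot\|$. Throughout, $k>2n$, and we assume $d=\dim S_k(\G)\ge1$.

\subsection{Loxodromic elements}
A loxodromic element $\g$ has null eigenvectors $X,Y$ with
\[
\g X=\lm X,\qquad \g Y=\bar\lm^{-1}Y,\qquad \lm=e^{\ell+i\vp},\quad\ell>0.
\]
It acts unitarily on their positive definite orthogonal complement. We normalize $\la X,Y\ra=-\frac12$. The axis of $\g$ is parametrized by $v_\g(t)=e^tX+e^{-t}Y\in\mathcal N_1$, and $\g v_\g(t)=e^{i\vp}v_\g(t+\ell)$. Hence
\[
f(v_\g(t+\ell))=e^{ik\vp}f(v_\g(t)).
\]
For each frequency $\xi$ of $\g$, the function $f(v_\g(t))e^{-i\xi t}$ has period $\ell$, and we put
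\[
P_{\g,\xi}(f)=\int_0^\ell f(v_\g(t))e^{-i\xi t}\,dt.
\]

\subsection{The period formula}
Write $v\in\mathcal N$ as $xX+yY+v'$ with $v'$ orthogonal to $X$ and $Y$. Then $x=-2\la v,Y\ra$, $y=-2\la v,X\ra$ and $\Re(x/y)>0$. Using the principal branch, set
\[
q_{\g,\xi}(v)=y^{-k}(x/y)^{(-k+i\xi)/2}.
\]
For any real $\xi$ we have $q_{\g,\xi}(\g v)=e^{i(\xi\ell-k\vp)}q_{\g,\xi}(v)$. So $q_{\g,\xi}$ is $\g$-invariant exactly when $\xi$ is a frequency, and in that case we define
\[
\Theta_{\g,\xi}(v)=\sum_{g\in\la\g\ra\backslash\G}q_{\g,\xi}(gv).
\]
For $\xi=0$ and even $k$, the function $q_{\g,\xi}$ is a constant multiple of $(\la v,X\ra\la v,Y\ra)^{-k/2}$, which is the function used in \cite[\S6.3]{FK}. The next result is known in essence \cite{FK,Kn}; we include a short proof.

\begin{prop}\label{period}
The series $\Theta_{\g,\xi}$ converges absolutely to an element of $S_k(\G)$. There is a constant $C_\xi>0$ such that $(f,\Theta_{\g,\xi})=C_\xi P_{\g,\xi}(f)$ for all $f\in S_k(\G)$.
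\end{prop}

\begin{proof}
Put $\mathcal K(v,w)=\sum_{g\in\G}(-\la gv,w\ra)^{-k}$. The number of $g$ with $\dist(gv,w)\le R$ is $O(e^{2nR})$, uniformly for all $v$ and for $w$ in a compact set. Since $k>2n$, the series converges absolutely and locally uniformly. It is bounded for $v\in\mathcal N_1$ and $w$ in a compact subset of $\mathcal N_1$.

By unfolding,
\[
(f,\mathcal K(\cdot,w))=C\int_{B^n}f(v)\,(-\la w,v\ra)^{-k}(-\la v,v\ra)^k\,dV=C'f(w)
\]
with $C'>0$. The last equality is the mean value property when $w=(0,\dots,0,1)$, and it follows for all $w\in\mathcal N_1$ by translation.

If $x,y>0$ and $x/y=e^{2s}$, then $-\la v,v_\g(t)\ra=\sqrt{xy}\cosh(t-s)$. Therefore
\[
\int_\R(-\la v,v_\g(t)\ra)^{-k}e^{i\xi t}dt=c(\xi)\,q_{\g,\xi}(v),\qquad c(\xi)=\int_\R\frac{e^{i\xi t}\,dt}{\cosh^kt}.
\]
The identity extends to all $v\in\mathcal N$ by holomorphy and homogeneity. We have $c(\xi)>0$, because $1/\cosh t$ has a positive Fourier transform. Now cut $\R$ into intervals of length $\ell$, use $v_\g(t+j\ell)=e^{-ij\vp}\g^jv_\g(t)$, and sum over $\la\g\ra\backslash\G$. This gives
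\[
c(\xi)\,\Theta_{\g,\xi}(v)=\int_0^\ell\mathcal K(v,v_\g(t))e^{i\xi t}dt,
\]
with absolute convergence. Both assertions follow.
\end{proof}

\section{Closed geodesics near a homoclinic geodesic}\label{homoclinic}

\subsection{The elements $ba^N$}
In \S\S\ref{homoclinic}--\ref{frequencies} we fix an irreducible pair $(a,b)$. The symbols $X$, $Y$ and $\lm=e^{\ell+i\vp}$ now refer to $a$. Put $a'=bab^{-1}$ and $\g_N=ba^N$. Implied constants may depend on $\G$, $k$, $a$ and $b$.

Let $\Pi_+$ and $\Pi_-$ be the spectral projections of $a$ onto $\C X$ and $\C Y$. For $j\ge0$,
\begin{equation}\label{powers}
\lm^{-j}a^j=\Pi_++O(e^{-j\ell}),\qquad \bar\lm^{-j}a^{-j}=\Pi_-+O(e^{-j\ell}).
\end{equation}
We have $\tau=-2\la bX,Y\ra$, so $\Pi_+bX=\tau X$ and $\Pi_-b^{-1}Y=\bar\tau Y$. Orthogonal null vectors are proportional. Thus $\tau=0$ would make $Y$ an eigenvector of both $a$ and $a'$, which is excluded. Write
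\[
\tau=e^{\ell_0+i\vp_0},\qquad X'=\tau^{-1}bX,\qquad Y'=\bar\tau\,bY.
\]
Then $X'$ and $Y'$ are the null eigenvectors of $a'$, and $\la X',Y\ra=\la X',Y'\ra=-\frac12$.

By \eqref{powers}, the matrices $\lm^{-N}\g_N$ and $\bar\lm^{-N}\g_N^{-1}$ differ by $O(e^{-N\ell})$ from $b\Pi_+$ and $\Pi_-b^{-1}$. These have rank one, with simple eigenvalues $\tau$ and $\bar\tau$ and eigenvectors $X'$ and $Y$. Hence $\g_N$ is loxodromic for large $N$. Its eigenvalue $\lm_N=e^{\ell_N+i\vp_N}$ and its normalized null eigenvectors can be chosen so that
\begin{equation}\label{eigen}
\begin{aligned}
\ell_N&=N\ell+\ell_0+O(e^{-N\ell}),& X_N&=X'+O(e^{-N\ell}),\\
\vp_N&=N\vp+\vp_0+O(e^{-N\ell}),& Y_N&=Y+O(e^{-N\ell}).
\end{aligned}
\end{equation}

\subsection{Shadowing}
For $f\in S_k(\G)$ put
\[
h(t)=f(e^tX'+e^{-t}Y),\qquad h_N(t)=f(e^tX_N+e^{-t}Y_N).
\]
Define a difference operator by $Dh(t)=e^{-ik\vp}h(t+\ell)-h(t)$.

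\begin{lemma}\label{shadow}
\begin{enumerate}
\item $Dh(t)=O(e^{-|t|}\|f\|)$ for $t\in\R$.
\item $h_N(t)-h(t)=O(e^{-N\ell/2}\|f\|)$ for $|t|\le\ell_N/2+\ell$.
\item $e^{ijk\vp}h(s-j\ell)\to f(e^sX+e^{-s}Y)$ as $j\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(U,V)$ be either $(X',Y)$ or $(X_N,Y_N)$. Invariance and homogeneity of $f$ give
\begin{align*}
f(e^{s-j\ell}U+e^{-s+j\ell}V)&=e^{-ijk\vp}f(e^s\lm^{-j}a^jU+e^{-s}\bar\lm^ja^jV),\\
f(e^{s+j\ell}U+e^{-s-j\ell}V)&=e^{ijk\vp}f(e^s\lm^ja'^{-j}U+e^{-s}\bar\lm^{-j}a'^{-j}V).
\end{align*}
We take $s$ bounded and $j\ge0$. The arguments on the right lie in $\mathcal N_1$, and the estimates below show that they stay bounded. On a compact subset of $\mathcal N_1$ the function $f$ is Lipschitz with constant $O(\|f\|)$.

For $(X',Y)$ we have, by \eqref{powers},
\begin{equation}\label{ends}
\begin{aligned}
\lm^{-j}a^jX'&=X+O(e^{-j\ell}),&\bar\lm^ja^jY&=Y,\\
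\bar\lm^{-j}a'^{-j}Y&=Y'+O(e^{-j\ell}),&\lm^ja'^{-j}X'&=X'.
\end{aligned}
\end{equation}
This proves (3). Comparing consecutive values of $j$ proves (1).

For (2), write $t=s\pm j\ell$ with $0\le j\le N/2$ and $s$ bounded. The operators $\lm^{-j}a^j$ and $\bar\lm^{-j}a'^{-j}$ are bounded. So replacing $(X',Y)$ by $(X_N,Y_N)$ changes the two vectors in the left column of \eqref{ends} by $O(e^{-N\ell})$. For the right column we use $Y_N=\bar\lm_N^{-1}a^{-N}b^{-1}Y_N$ and $X_N=\lm_N^{-1}ba^NX_N$. Together with \eqref{powers} and \eqref{eigen} they give
\begin{align*}
\bar\lm^ja^jY_N&=(\bar\lm^N/\bar\lm_N)\,\bar\lm^{j-N}a^{j-N}b^{-1}Y_N=Y+O(e^{-(N-j)\ell}),\\
\lm^ja'^{-j}X_N&=(\lm^N/\lm_N)\,b\,\lm^{j-N}a^{N-j}X_N=X'+O(e^{-(N-j)\ell}).
\end{align*}
Since $N-j\ge N/2$, assertion (2) follows.
\end{proof}

\subsection{The function $J_f$}
By Lemma \ref{shadow}(1), the integral
\[
J_f(\xi)=\int_\R Dh(t)\,e^{-i\xi t}\,dt
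\]
is holomorphic for $|\Im\xi|<1$. It depends linearly on $f$.

\begin{prop}\label{asymp}
Uniformly over all frequencies $\xi$ of $\g_N$,
\[
(e^{i(\xi\ell-k\vp)}-1)\,P_{\g_N,\xi}(f)=J_f(\xi)+O(Ne^{-N\ell/2}\|f\|).
\]
\end{prop}

\begin{proof}
The function $h_N(t)e^{-i\xi t}$ has period $\ell_N$. The left side is therefore equal to $\int_{-\ell_N/2}^{\ell_N/2}Dh_N(t)e^{-i\xi t}dt$. Replace $h_N$ by $h$ using Lemma \ref{shadow}(2). Then extend the integral to $\R$ using Lemma \ref{shadow}(1).
\end{proof}

\section{The vanishing result}\label{vanishing}

We use Ratner's orbit closure theorem \cite{Rat} in the following form. Let $\Delta$ be a lattice in a connected Lie group, and let $H$ be a connected subgroup generated by unipotent one-parameter subgroups. Then the closure of $\Delta H$ is $\Delta L$ for some closed connected subgroup $L\supset H$.

\begin{lemma}\label{subgroup}
Let $W\subset\C^{n+1}$ be a subspace of signature $(1,1)$. Let $R$ be a connected Lie subgroup of $G$ which contains $SU(W)$ and acts irreducibly on $\C^{n+1}$. Then $R=G$.
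\end{lemma}

\begin{proof}
The Lie algebra $\mathfrak r$ of $R$ is traceless and acts irreducibly, so it is semisimple. By Mostow's theorem \cite{Mo}, it is stable under a Cartan involution $\mathfrak g=\mathfrak k\oplus\mathfrak p$ of the Lie algebra of $G$. The $R$-orbit $\mathcal M$ of the corresponding point of $B^n$ is a complete totally geodesic submanifold.

Since $\mathcal M$ is invariant under $SU(W)$, its ideal boundary contains the boundary circle of the complex geodesic defined by $W$. So $\mathcal M$ contains this complex geodesic. A complete totally geodesic submanifold of $B^n$ is totally real or is cut out by a complex linear subspace \cite[\S3.1]{Go}. We are in the second case, and the subspace is $R$-invariant. Hence $\mathcal M=B^n$. It follows that $\mathfrak r$ contains $\mathfrak p$, which generates $\mathfrak g$.
\end{proof}

\begin{theorem}\label{inject}
If $f\in S_k(\G)$ and $J_f\equiv0$, then $f=0$.
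\end{theorem}

\begin{proof}
By uniqueness for the Fourier transform, $Dh=0$. Thus $h(s)=e^{ijk\vp}h(s-j\ell)$ for all $j$, and Lemma \ref{shadow}(3) gives $h(s)=f(e^sX+e^{-s}Y)$. By holomorphy and homogeneity,
\begin{equation}\label{twolines}
f(xX+yY)=f(xX'+yY)\qquad\text{whenever }\Re(x\bar y)>0.
\end{equation}

Let $S\cong SL(2,\R)$ be the special unitary group of the form $-\Re(x\bar y)$ on $\C^2$. For $\sigma\in S$, let $\iota_0(\sigma)\in G$ act as $\sigma$ in the basis $X,Y$ of their span and trivially on the orthogonal complement. Define $\iota_1(\sigma)$ in the same way from $X',Y$. Put
\[
H=\{(\iota_0(\sigma),\iota_1(\sigma)):\sigma\in S\}\subset G\times G,\qquad \Delta=\G\times\G,
\]
and let $\Delta L$ be the closure of $\Delta H$ given by Ratner's theorem. Set $v_0=X+Y$ and $v_1=X'+Y$. By \eqref{twolines}, $\G$-invariance and continuity,
\begin{equation}\label{onL}
f(g_0v_0)=f(g_1v_1)\qquad\text{for all }(g_0,g_1)\in L.
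\end{equation}

The $\Delta$-orbit of the base point in $(G\times G)/L$ is closed and countable. By Baire's theorem it is discrete. Let $\sigma_t=\operatorname{diag}(e^t,e^{-t})\in S$. By \eqref{ends}, the elements
\[
\bigl(a^j\iota_0(\sigma_{-j\ell}),\,a^j\iota_1(\sigma_{-j\ell})\bigr),\qquad
\bigl(a^{-j}\iota_0(\sigma_{j\ell}),\,a'^{-j}\iota_1(\sigma_{j\ell})\bigr)\qquad(j\ge0)
\]
map $(v_0,v_1)$ into a bounded set. They therefore lie in a compact subset of $G\times G$. Consequently the cosets $(a^j,a^j)L$ and $(a^{-j},a'^{-j})L$ take only finitely many values. So for some $p\ge1$,
\[
(a^p,a^p)\in L\qquad\text{and}\qquad(a^p,a'^p)\in L.
\]

The projection of $L$ to the second factor is a connected Lie subgroup containing $\iota_1(S)$, $a^p$ and $a'^p$. It is irreducible because the pair is, so it equals $G$ by Lemma \ref{subgroup}. The closed subgroup $\{g:(1,g)\in L\}$ is therefore normal in $G$. It contains $a^{-p}a'^p$, which is not a scalar, again by irreducibility. Hence this subgroup is $G$.

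Now \eqref{onL} shows that $f$ is constant on $Gv_1=\mathcal N_1$. Since $f(e^{i\theta}v)=e^{-ik\theta}f(v)$ and $k\ne0$, the constant is zero.
\end{proof}

\section{A criterion for bases}\label{criterion}

\subsection{An interpolation lemma}
The errors in Proposition \ref{asymp} have very different sizes for different $N$. We therefore need an estimate in which the weight of each value depends only on its own point and on the distances from that point to the others.

\begin{lemma}\label{interp}
Let $E$ be a $d$-dimensional normed space of functions holomorphic in a disc around $0$. There are $r,C>0$ and $M\ge0$ such that, for all $\psi\in E$ and all distinct $x_1,\dots,x_d\in(0,r)$,
\[
\|\psi\|\le C\sum_{j=1}^d\frac{|\psi(x_j)|}{x_j^M\prod_{q\ne j}|x_q-x_j|}.
\]
\end{lemma}

\begin{proof}
Choose a basis $\psi_i(x)=x^{m_i}+O(x^{m_i+1})$ with $m_1<\dots<m_d$. Assume $x_1<\dots<x_d<r<1$, and put $V=\prod_{i<j}(x_j-x_i)$. For integers $0\le p_1<\dots<p_d$ write $x^{[p]}=\prod_ix_i^{p_i-i+1}$ and $|p|=\sum p_i$.

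We have $\det(x_j^{p_i})=Vs_p(x)$, where $s_p$ is a Schur polynomial. Its coefficients are non-negative integers with sum $\prod_{i<j}\frac{p_j-p_i}{j-i}$. It contains the monomial $x^{[p]}$, which is the largest of its monomials at our point. Hence
\[
x^{[p]}\le s_p(x)\le(1+p_d)^{d^2}x^{[p]}.
\]
By the Cauchy--Binet formula, $\det(\psi_i(x_j))=V\sum_pc_ps_p(x)$, where the $c_p$ are the minors of the matrix of Taylor coefficients. They grow at most exponentially in $|p|$. Moreover $c_m=1$, and $c_p=0$ unless $p_i\ge m_i$ for all $i$. For such $p$ we have $x^{[p]}\le r^{|p|-|m|}x^{[m]}$. So if $r$ is small,
\[
\tfrac12Vx^{[m]}\le|\det(\psi_i(x_j))|\le CVx^{[m]}.
\]

Apply the same upper bound to the minor obtained by deleting one function $\psi_i$ and the point $x_j$. The $q$-th smallest of the remaining orders is at least $m_q$. So the absolute value of the minor is at most
\[
CV\prod_{q\ne j}|x_q-x_j|^{-1}\prod_{q<j}x_q^{m_q-q+1}.
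\]
Since $x_q\ge x_j$ for $q\ge j$, its ratio to the full determinant is at most $2Cx_j^{-|m|}\prod_{q\ne j}|x_q-x_j|^{-1}$. Cramer's rule completes the proof.
\end{proof}

\subsection{Separated frequencies}

\begin{prop}\label{basis}
Let $\xi_N$ be a frequency of $\g_N$. Suppose that $\xi_N\to\xi_*\in\R$ and that $\xi_N-\xi_*\ge e^{-2\sqrt N}$ for large $N$.
\begin{enumerate}
\item If $f\neq0$, then $(f,\Theta_{\g_N,\xi_N})\ne0$ for all large $N$.
\item There is $N_0$ with the following property. If $N_0\le N_1<\dots<N_d$ and
\begin{equation}\label{sep}
|\xi_{N_i}-\xi_{N_j}|\ge e^{-2\sqrt{N_i}}\qquad(i<j),
\end{equation}
then the series $\Theta_{\g_N,\xi_N}$ with $N=N_1,\dots,N_d$ form a basis of $S_k(\G)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $f$ is orthogonal to $\Theta_{\g_N,\xi_N}$, then Propositions \ref{period} and \ref{asymp} give
\begin{equation}\label{small}
|J_f(\xi_N)|\le CNe^{-N\ell/2}\|f\|.
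\end{equation}

If $f\ne0$, then by Theorem \ref{inject} the function $J_f$ vanishes to some finite order $m\ge0$ at $\xi_*$. So $|J_f(\xi_N)|\ge ce^{-2m\sqrt N}$ for large $N$, with $c>0$. This is incompatible with \eqref{small} for large $N$, which proves (1).

By Theorem \ref{inject} again, the functions $x\mapsto J_f(\xi_*+x)$ form a $d$-dimensional space, which we norm by $\|f\|$. Apply Lemma \ref{interp} with $x_j=\xi_{N_j}-\xi_*$. By hypothesis, $x_j$ and all $|x_q-x_j|$ with $q\neq j$ are at least $e^{-2\sqrt{N_j}}$. If $f$ is orthogonal to the $d$ series, then \eqref{small} gives
\[
\|f\|\le C\|f\|\sum_{j=1}^dN_j\,e^{2(M+d)\sqrt{N_j}-N_j\ell/2}.
\]
When $N_0$ is large this forces $f=0$. So the $d$ series span.
\end{proof}

\section{The distribution of the frequencies}\label{frequencies}

\subsection{The bases of Theorem \ref{any}}
Let $\xi_*$ be the lowest frequency of $a$. Choose $\beta\in(0,2\pi]$ congruent to $k\vp_0-\xi_*\ell_0$ modulo $2\pi$. By \eqref{eigen},
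\[
k\vp_N-\xi_*\ell_N\equiv\beta+O(e^{-N\ell})\pmod{2\pi}.
\]
So $\g_N$ has a frequency
\[
\xi_N=\xi_*+\frac{\beta}{N\ell+\ell_0}+O(e^{-N\ell}).
\]
For large $N<N'$, both $\xi_N-\xi_*$ and $\xi_N-\xi_{N'}$ are at least a constant times $N^{-2}$. Hence \eqref{sep} holds for all large indices, and Proposition \ref{basis} proves part (1).

Suppose $\lm^k>0$ and $\tau^k$ is not positive. Then $\xi_*=0$ and $\beta<2\pi$, so $\xi_N$ is the lowest frequency of $\g_N$ for large $N$. This proves the first assertion of part (2). The existence of such pairs is proved in \S\ref{existence}.

\subsection{Proof of Theorem \ref{main}, parts (1) and (2)}
We need two published results.

First, for $n\ge2$ every lattice in $G$ is conjugate to one whose entries lie in a number field. This is a consequence of local rigidity; see \cite[Ch.~VI, VII]{Rag} for cocompact lattices and \cite{GR} for the others. The projection $\Pi_+$ is then a polynomial in $a$ with algebraic coefficients. So $\lm$ and $\tau$ are algebraic.

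Second, we use Baker's theorem \cite[Theorem 3.1]{Ba}. Fix logarithms $\beta_1,\dots,\beta_r$ of non-zero algebraic numbers. Then there is $C$ such that, for $T\ge2$ and integers $|p_i|\le T$, the number $\sum p_i\beta_i$ is either zero or of modulus at least $T^{-C}$. We apply this to $2\pi i$, $ik\vp$, $ik\vp_0$, $\ell$ and $\ell_0$.

Put
\[
\omega=\frac{k\vp}{2\pi},\qquad\omega_0=\frac{k\vp_0}{2\pi},\qquad u=\frac{\ell_0}{\ell}.
\]
By hypothesis $\omega$ is irrational, so $N\omega+\omega_0$ is an integer for at most one $N$. Baker's theorem gives $A>0$ such that
\begin{equation}\label{baker}
\dist(j\omega,\Z)\ge(2j)^{-A},\qquad\dist(N\omega+\omega_0,\Z)\ge N^{-A}
\end{equation}
for all $j\ge1$ and all large $N$. By \eqref{eigen} and the second inequality, the lowest frequency of $\g_N$ is
\begin{equation}\label{xN}
\xi_N=\frac{2\pi}{\ell}x_N+O(e^{-N\ell}),\qquad x_N=\frac{\{N\omega+\omega_0\}}{N+u},
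\end{equation}
where braces denote the fractional part. For large $N$ we have $N^{-A-2}\le x_N\le(N+u)^{-1}$. So Proposition \ref{basis} applies with $\xi_*=0$, and its first assertion gives part (1).

Put $\delta=1/(A+2)$. Let $N\le N_1<N_2\le N+N^\delta$ and $j=N_2-N_1$. For large $N$, \eqref{baker} gives
\[
|x_{N_2}-x_{N_1}|\ge\frac1{N_2+u}\Bigl((2j)^{-A}-\frac{j}{N_1+u}\Bigr)\ge N^{-2}.
\]
Thus \eqref{sep} holds for indices in $[N,N+N^\delta]$, and part (2) follows.

\subsection{Proof of Theorem \ref{main}, part (3)}\label{exceptional}
Now $u$ is irrational. Call $N$ \emph{exceptional} if $|x_N-x_{N'}|<e^{-\sqrt N}$ for some $N'>N$. By \eqref{xN}, large indices which are not exceptional satisfy \eqref{sep}. It therefore suffices to show that $[T,2T]$ contains $O(T^{1-\delta})$ exceptional indices. Below, $C$ denotes various constants.

Write $m_N=\lfloor N\omega+\omega_0\rfloor$ and $\eta=u\omega-\omega_0$, so that
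\[
x_N=\omega-\frac{m_N+\eta}{N+u}.
\]
Let $N\in[T,2T]$ be exceptional, with partner $N'$. Since $x_{N'}\ge x_N/2$, we have $N'\le T^C$. Put $j=N'-N$ and $s=m_{N'}-m_N$. Then
\[
x_N-x_{N'}=\frac{s(N+u)-j(m_N+\eta)}{(N+u)(N'+u)}.
\]
So the rational number $\rho_N=s/j$ has numerator and denominator at most $T^C$ in absolute value, and
\begin{equation}\label{line}
|\rho_N(N+u)-m_N-\eta|\le T^Ce^{-\sqrt T}.
\end{equation}

Subtracting \eqref{line} for two exceptional indices $N_1,N_2\in[T,2T]$ eliminates $\eta$:
\[
|(\rho_{N_1}-\rho_{N_2})u+\rho_{N_1}N_1-\rho_{N_2}N_2-m_{N_1}+m_{N_2}|\le2T^Ce^{-\sqrt T}.
\]
Multiply by $\ell$ and clear denominators. The result is a linear form in $\ell_0$ and $\ell$ with integer coefficients of size at most $T^C$. By Baker's theorem it vanishes when $T$ is large. Since $u$ is irrational, it follows that $\rho_{N_1}=\rho_{N_2}=\rho$ and that $\rho(N_1-N_2)\in\Z$.

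Thus all exceptional indices in $[T,2T]$ are congruent modulo the reduced denominator $q$ of $\rho$. By \eqref{line} and $x_N=O(1/T)$ we have $|\rho-\omega|=O(1/T)$. On the other hand, \eqref{baker} gives $|\rho-\omega|\ge q^{-1}(2q)^{-A}$. Hence $q\ge T^\delta$ for large $T$. There are therefore at most $T^{1-\delta}+1$ exceptional indices in $[T,2T]$. This completes the proof of Theorem \ref{main}. \qed

\begin{remark}
The equation $x_N=x_{N'}$ says that a $2\times2$ determinant of logarithms of algebraic numbers vanishes. To make $\mathcal E$ finite by this method one would need lower bounds for such determinants, that is, a quantitative form of a case of the four exponentials conjecture.
\end{remark}

\section{Irreducible pairs}\label{pairs}

\subsection{Existence}\label{existence}
Let $n\ge2$. We begin with an observation. Suppose that no ratio of two eigenvalues of $a$ (listed with multiplicity) is a root of unity, and that all entries of $b$ in an eigenbasis $e_0,\dots,e_n$ of $a$ are non-zero. Then $(a,b)$ is irreducible. Indeed, a non-zero subspace invariant under $ba^pb^{-1}$ contains some $be_i$. If it is also invariant under $a^p$, it is spanned by some of the $e_j$, and hence by all of them.

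The eigenvalues of each element of $\G$ generate a number field of bounded degree. Fix $Q\ge1$ divisible by the order of every root of unity in these fields.

\begin{proof}[Proof of Theorem \ref{thin}]
Consider the condition that $g^Q$ has distinct eigenvalues, no two of which have product $1$. It is Zariski open, and it is non-empty because $n\ge2$. Choose $a\in\Lambda$ satisfying it. Then no ratio or product of two eigenvalues of $a$ is a root of unity. The element $a$ is diagonalizable, has infinite order and lies in a discrete group, so it is loxodromic. Since $\lm\cdot\bar\lm^{-1}$ is a product of two eigenvalues, $\lm/|\lm|$ is not a root of unity.

Index an eigenbasis of $a$ by the eigenvalues $\nu$, writing $+$ for $\lm$ and $-$ for $\bar\lm^{-1}$. Choose $c\in\Lambda$ all of whose entries $c_{\nu\nu'}$ are non-zero, and put $b_j=ca^jc\in\Lambda$. The matrices $\lm^{-j}b_j$ converge to $c\Pi_+c$, whose entries are non-zero. So $(a,b_j)$ is irreducible for large $j$. Its invariant $\tau$ is
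\[
\tau_j=\sum_\nu c_{+\nu}c_{\nu+}\nu^j.
\]
The numbers $r_j=|\tau_j|^2|\lm|^{-2j}$ lie in one number field $\mathbb F$, and they converge to $|c_{++}|^4>0$.

Suppose that $\log|\tau_j|/\log|\lm|$ is rational for all large $j$. Then $r_j=|\lm|^{2\rho_j}$ with $\rho_j\in\Q$, and the $\rho_j$ are bounded. So the $r_j$ have bounded height. A number field has only finitely many elements of bounded height, and hence $r_j$ is eventually constant. But $r_j$ is a linear combination of geometric progressions in $j$, in which $|\lm|^{-4j}$ has coefficient $|c_{+-}c_{-+}|^2\neq0$. This is a contradiction. So some pair $(a,b_j)$ satisfies all the hypotheses of Theorem \ref{main}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{any}]
Suppose that $\G\cap SO(n,1)$ is a lattice in $SO(n,1)$. By the Borel density theorem it contains an element $a_0$ such that $a_0^Q$ has distinct eigenvalues. As above, $a_0$ is loxodromic. Its eigenvalue of largest modulus is real, because $a_0$ is a real matrix. Take $a=a_0^2$, so that $\lm>0$.

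The function $b\mapsto\Im(\tau^k)$ is a real polynomial on $G$. It is not identically zero, since for $n\ge2$ the group $G$ contains elements multiplying $X$ by any $e^{i\theta}$. By Borel density there is $b\in\G$ with $\tau^k\notin\R$ and with all entries non-zero in an eigenbasis of $a$. The pair $(a,b)$ has the required properties.
\end{proof}

\subsection{Examples and limitations}\label{examples}

\noindent{\bf 1.} Let $n=2$. If a pair is not irreducible, then some $a^p$ and $ba^pb^{-1}$ have a common eigenvector, as one sees by passing to an orthogonal complement if necessary. If this vector is positive, $b$ preserves the span of $X$ and $Y$. If it is null, then discreteness forces $a$ and $bab^{-1}$ to have the same axis, with the same conclusion. This justifies the description given in the Introduction.

\smallskip\noindent{\bf 2.} Let $\G\subset SU(2,1)$ be an arithmetic lattice contained in a division algebra $\mathcal D$ of degree $3$. If a loxodromic $\g$ had $\lm^k>0$, then $\g^k$ would have the eigenvalue $1$. Then $\g^k-1$ would be a non-zero non-invertible element of $\mathcal D$. So these lattices have no series with $\xi=0$ at all, and $\lm/|\lm|$ is never a root of unity. Moreover, two non-commuting elements generate $\mathcal D$ over its center. Hence parts (1) and (2) of Theorem \ref{main} hold for every loxodromic $a$ and every $b$ not preserving its axis.

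\smallskip\noindent{\bf 3.} Theorem \ref{thin} fails for $n=1$. Let $\G$ be a cocompact surface group of genus $g\ge4$, viewed in the upper half-plane, and let $k\ge4$ be even. Then all lowest frequencies are zero. The period of $f$ over $\g$ is a linear combination of the integrals $\int_{z_0}^{\g z_0}f(z)z^jdz$, $0\le j\le k-2$, which form the Eichler cocycle \cite{K1}. A cocycle that vanishes on $a$ and $b$ vanishes on the group they generate. So the series of this group span a space of dimension at most $2(k-1)$, whereas $\dim S_k(\G)=(g-1)(k-1)$.

\smallskip\noindent{\bf 4.} The hypothesis on $\lm/|\lm|$ cannot be omitted from Theorem \ref{main}. Let $\G=SU(2,1;\Z[i])$ and let $k$ be large and odd. Then $S_k(\G)\neq0$, because $\mathcal K(w,w)\to1$ as $k\to\infty$ when $w\in\mathcal N_1$ projects to a point with trivial stabilizer. For $\la p,p\ra=1$ let $R_p(v)=-v+2\la v,p\ra p$. Take
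\[
p_1=(1,0,0),\quad p_2=(2,1,2),\quad p_3=(0,1,0),\qquad a=R_{p_1}R_{p_2},\quad b=R_{p_3}R_{p_1}.
\]
This pair is irreducible by Example 1. Each $\g=ba^N$ is the product of $R_{p_3}$ and another reflection of the same kind. When it is loxodromic its eigenvalues are positive, and its axis can be parametrized so that $R_{p_3}v_\g(t)=-v_\g(-t)$. Then $f(v_\g(t))$ is odd and periodic for every $f\in S_k(\G)$. Hence $\Theta_{ba^N}=0$ for all large $N$.

\end{document}
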